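# Anisotropic Pauli blocking in a dipolar Fermi gas far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate exactly the rate at which a trapped dipolar Fermi gas begins to rethermalize after an excitation of arbitrary strength. The result follows from the full nonlinear Boltzmann equation and holds for every temperature and dipole orientation. Fermi statistics enters through one function of one variable. At zero temperature, this function is the classical one minus a cubic polynomial. We find that the Pauli suppression of relaxation, so far treated as isotropic, depends on the dipole orientation at second order in the excitation amplitude, at every finite temperature. For a weakly excited zero-temperature gas, it changes by a factor of 1.5 to 1.9 between orientations of 90° and 45°, depending on the observed axis. We prove that this anisotropy lasts for a finite fraction of the relaxation.

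---

The return of a Fermi gas to equilibrium is governed by the scattering cross section and by the availability of empty final states. For ultracold dipolar fermions, the cross section is universal and strongly anisotropic [1]. Aikawa *et al.* observed this anisotropy in the cross-dimensional rethermalization of $^{167}$Er [2]. They described their data by the rate $\eta\bar n\sigma_{\rm el}v/\alpha(\beta)$, where $\alpha$ depends on the dipole angle $\beta$ and the Pauli suppression factor $\eta$ depends only on temperature. Measurements at two angles supported this form, as did a linearized calculation with $s$- and $p$-wave cross sections in place of the dipolar one.

The classical theory has since been developed through simulations [3] and closed formulas for $\alpha$ [4]. Pauli suppression has been observed with polar molecules [5], and its most recent theory again uses a small excitation and a $p$-wave substitute [6]. For contact interactions, the linear regime is well understood [7,8].

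Much less is known at finite amplitude, although the experiment of Ref. [2] doubled the temperature along one axis. A deformed Fermi surface permits collisions even at zero temperature. For isotropic scattering, Bertsch [9] and Gupta *et al.* [10] obtained the leading term at small deformation, and large deformations were treated numerically [10,11].

In this letter, we evaluate the relaxation rate without linearizing, with the dipolar cross section, and at all temperatures. The solution shows that an orientation-independent $\eta$ is a property of linear response. Beyond that limit, the dipoles also control the strength of Pauli blocking. Derivations are given in the Supplementary Material.

We consider $N$ spin-polarized fermions of mass $m$ in a harmonic trap. Along a classical trajectory, the occupation $f(\mathbf r,\mathbf p,t)$ obeys

$$\frac{df}{dt}=(1-f)\,G[f]-f\,L[f],\qquad 
\begin{pmatrix}G\\ L\end{pmatrix}=\int\frac{d^3p_2}{h^3}\,d\Omega\,\frac{d\sigma}{d\Omega}\frac{|\mathbf p_1-\mathbf p_2|}{m}\begin{pmatrix}f_3f_4(1-f_2)\\ f_2(1-f_3)(1-f_4)\end{pmatrix},\tag{1}$$

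with $\mathbf p_1=\mathbf p$. Let $\mathbf a$ and $\mathbf b$ be unit vectors along $\mathbf p_1-\mathbf p_3$ and $\mathbf p_1-\mathbf p_4$. Energy conservation makes them orthogonal.

For dipoles along $\mathbf e$ with dipolar length $D$, the direct Born amplitude is $-2D[(\mathbf e\cdot\mathbf a)^2-1/3]$. The exchange amplitude has $\mathbf b$ in place of $\mathbf a$. The threshold cross section of Ref. [1] can therefore be written as

$$\frac{d\sigma}{d\Omega}=\frac{\sigma_{\rm el}}{4\pi}\,w,\qquad w=\frac{15}{4}\left[(\mathbf e\cdot\mathbf a)^2-(\mathbf e\cdot\mathbf b)^2\right]^2,\qquad \sigma_{\rm el}=\frac{32\pi}{15}D^2.\tag{2}$$

Equations (1) and (2) define our model. They apply for $k_FD\ll1$ and leave out mean-field effects such as the equilibrium deformation of the Fermi surface [12].

We excite an equilibrium gas by any change of the harmonic trap during which collisions are negligible. By Liouville's theorem, the resulting state is

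$$f=F(q)=\frac{1}{Z^{-1}e^{q}+1},$$

where $q$ is a positive quadratic form on phase space. The fugacity $Z$ and the ratio $T/T_F$ refer to the gas before the excitation.

We write the cloud-averaged covariance of $\mathbf p$ about the local flow as $mk_BT_0M^{-1}$, where $T_0$ is a reference temperature and $M$ is a dimensionless matrix. We also define

$$\bar n=\frac{N}{(4\pi)^{3/2}\sqrt{\det\Sigma}},\qquad \gamma_0=\bar n\sigma_{\rm el}\sqrt{\frac{16k_BT_0}{\pi m}},$$

where $\Sigma$ is the spatial covariance matrix. Let $k_BT_i$ be the energy per particle in the trap direction $i=x,y,z$.

Our main result is that, in any such state,

$$\dot T_i=4\gamma_0T_0\sqrt{\det M}\left\langle \frac{w\,a_ib_i\,K(c)}{(M_{aa}M_{bb})^{3/2}}\right\rangle,\qquad c=\frac{M_{ab}}{\sqrt{M_{aa}M_{bb}}}.\tag{3}$$

Here $M_{ab}=\mathbf a\cdot M\mathbf b$, and similarly for $M_{aa}$ and $M_{bb}$. The brackets denote the uniform average over orthonormal pairs $(\mathbf a,\mathbf b)$. All of the quantum statistics is contained in the odd function

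$$K(c)=K_{\rm cl}(c)-\frac{1}{\pi^3\nu^2}\int d^6\xi\,F(\xi^2)\,\Psi(\xi,\hat a)\,\Psi(\xi,\hat b).\tag{4}$$

In this expression, $\hat a$ and $\hat b$ are any unit vectors in $\mathbb R^6$ with $\hat a\cdot\hat b=c$, and

$$\nu=\tfrac12\int_0^\infty q^2F\,dq,\qquad \Psi(\xi,\hat a)=\int_{-\infty}^\infty u|u|\,F(|\xi+u\hat a|^2)\,du .$$

The classical kernel is

$$K_{\rm cl}(c)=\frac{3c}{4(1-c^2)^2}+\frac{(1+2c^2)\arcsin c}{4(1-c^2)^{5/2}}=c+\tfrac83c^3+\tfrac{24}{5}c^5+\dots\tag{5}$$

At zero temperature, the integral in Eq. (4) is a polynomial, and for all $|c|<1$

$$K(c)=K_{\rm cl}(c)-c-\tfrac{4}{15}c^3 .\tag{6}$$

The filled Fermi sea removes the linear term of the classical kernel and one tenth of the cubic term. It leaves all higher terms unchanged. As a result, $K/K_{\rm cl}$ rises from 0 at $c=0$ to 1 at $|c|=1$.

At finite temperature, each Taylor coefficient acquires its own Pauli factor,

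$$K(c)=\eta^{(1)}c+\tfrac83\eta^{(3)}c^3+\tfrac{24}5\eta^{(5)}c^5+\dots\tag{7}$$

These factors are double integrals:

$$\eta^{(j)}=1-2\iint_0^\infty W_j(q)W_j(q')F(q+q')\,dq\,dq',\qquad W_j=\frac{q^{(j+1)/2}\,(-\partial_q)^{(j-3)/2}F}{\nu\,[(j+1)/2]!},\tag{8}$$

where $(-\partial_q)^{-1}F=\int_q^\infty F$. All of them tend to 1 in the classical limit. For $T\ll T_F$, we recover the Fermi-liquid law $\eta^{(1)}\simeq2\pi^2(T/T_F)^2$ of Ref. [7], whereas $\eta^{(3)}\to9/10$. At every finite temperature, $0<\eta^{(1)}<\eta^{(3)}<1$.

We now turn to the geometry of Ref. [2]. The gas is excited along $y$, and $\mathbf e=C\hat{\mathbf y}+S\hat{\mathbf z}$ with $C=\cos\beta$ and $S=\sin\beta$. An adiabatic change of $\omega_y$ gives

$$T_x=T_z=T_0,\qquad T_y=\frac{T_0}{1-s},\qquad M=1-s\,\hat{\mathbf y}\hat{\mathbf y},$$

which defines the amplitude $s$. We define $\eta_i$ as the ratio of $\dot T_i$ to its value in a Maxwell–Boltzmann cloud with the same $N$ and the same second moments. That reference value is Eq. (3) with $K=K_{\rm cl}$. To first order in $s$, it yields the classical result $\alpha_z=56/(33-17\cos4\beta)$ [1,4].

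For any $s<1$, Eq. (3) reduces to an explicit two-dimensional angular integral. Its expansion at fixed $T/T_F$ is

$$\eta_i=\eta^{(1)}+\tfrac83\left(\eta^{(3)}-\eta^{(1)}\right)R_i(\beta)\,s^2+O(s^3),\tag{9}$$

with the temperature-independent functions

$$\begin{aligned}
R_x&=\frac{3}{286}\,\frac{20C^4+74C^2S^2+9S^4}{2C^4+3C^2S^2+S^4},\\
R_y&=\frac{6}{143}\,\frac{10C^4+100C^2S^2+7S^4}{4C^4+24C^2S^2+3S^4},\\
R_z&=\frac{3}{286}\,\frac{20C^4+326C^2S^2+19S^4}{2C^4+21C^2S^2+2S^4}.
\end{aligned}\tag{10}$$

The first term of Eq. (9) is the isotropic suppression found in Ref. [2]. The second term is anisotropic. Because $\eta^{(3)}>\eta^{(1)}$, it is present at every finite temperature. At $T=0$ it is the leading term, and $\eta_i/s^2$ tends to the following values as $s\to0$:

| axis | $\beta=0^\circ$ | $\beta=45^\circ$ | $\beta=90^\circ$ | ratio $45^\circ/90^\circ$ |
|---|---|---|---|---|
| $x$ | 0.252 | 0.432 | 0.227 | 103/54 |
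| $y$ | 0.252 | 0.380 | 0.235 | 351/217 |
| $z$ | 0.252 | 0.368 | 0.239 | 146/95 |

Along $z$, the ratio of the relaxation rates at 45° and 90° thus grows from the classical $25/8\approx3.1$ to $365/76\approx4.8$.

The origin of the effect is geometric. The least blocked collisions are those with the largest $|c|$, for which $\hat{\mathbf y}$ bisects $\mathbf a$ and $\pm\mathbf b$. For these collisions, $w$ vanishes if $\beta=0^\circ$ or $90^\circ$. It can reach its maximum value if $\beta=45^\circ$.

Since relaxation heats the gas, one may ask whether thermal collisions quickly mask the anisotropy. Starting from $T=0$, the excitation energy is a fraction $s^2/9$ of the ground-state energy, to leading order. The final equilibrium then has $(T/T_F)^2=s^2/6\pi^2$ and $\eta^{(1)}=s^2/3$, which is of the same size as the entries in the table.

We make this observation rigorous as follows. Let $\tilde t=\gamma_0s^2t$. There is a number $\tilde t_*>0$ such that, for $T=0$, $0<|s|\le1/2$ and $\tilde t\le\tilde t_*$, the solution of Eq. (1) satisfies

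$$\frac{T_z(t)-T_0}{sT_0}=\frac{6}{5005}\left(20C^4+326C^2S^2+19S^4\right)\tilde t\,\left[1+O(|s|+\tilde t)\right].\tag{11}$$

Both $\tilde t_*$ and the error constant are independent of $s$, $\beta$ and the trap frequencies. The left-hand side is $1/3+O(s)$ at equilibrium. The anisotropy therefore governs a fraction of the relaxation that stays finite as $s\to0$. We have not optimized this fraction, and we do not determine the rest of the decay curve.

Our results are consistent with the null observation of Ref. [2]. For $s=1/2$, the second term of Eq. (9) differs by less than 0.025 between the measured angles, 90° and 110°. This is only an estimate, since $s$ is not small. Comparing the two terms shows that the anisotropic one takes over near $T/T_F\approx0.12|s|$. A test should therefore use a deeply degenerate sample, a strong excitation, and the angles 45° and 90°.

In conclusion, we have obtained the nonlinear rethermalization rate of a dipolar Fermi gas at arbitrary temperature, excitation strength and orientation, and have shown that Pauli blocking is itself anisotropic. Equation (3) holds for any cross section of the form $w(\mathbf a,\mathbf b)$ with the usual collision symmetries. With $w=1$, Eq. (6) extends the small-deformation results of Refs. [9,10] to all deformations. Since free flight keeps $q$ quadratic, the time integral of Eq. (3) also gives the collisional change of the momentum widths during expansion, to first order in $\sigma_{\rm el}$. This effect has so far been modeled for dipolar fermions with a relaxation time [13].

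## Supplementary Material

### Reduction of the collision integral

Free motion conserves each $T_i$. With $\phi=p_i^2/2m$, the standard symmetrization of Eq. (1) gives

$$Nk_B\dot T_i=-\frac{1}{4h^6}\int d^3r\,d^3p_1\,d^3p_2\,d\Omega\,\frac{d\sigma}{d\Omega}\frac{|\mathbf p_1-\mathbf p_2|}{m}\,(\phi_1+\phi_2-\phi_3-\phi_4)\,B,$$

where $B=f_1f_2(1-f_3)(1-f_4)-f_3f_4(1-f_1)(1-f_2)$.

As in Carleman's representation [14], we use the momentum transfers $\mathbf u=u\mathbf a$ and $\mathbf v=v\mathbf b$ as variables:

$$\mathbf p_{1,2}=\mathbf P\pm\tfrac12(\mathbf u+\mathbf v),\qquad \mathbf p_{3,4}=\mathbf P\pm\tfrac12(\mathbf v-\mathbf u).$$

Then $\phi_1+\phi_2-\phi_3-\phi_4=uv\,a_ib_i/m$, and

$$d^3p_1\,d^3p_2\,d\Omega\,|\mathbf p_1-\mathbf p_2|=4\,d^3P\,d^3u\,d^3v\,\delta(\mathbf u\cdot\mathbf v)=32\pi^2\,d^3P\;uv\,du\,dv\,\langle\cdot\rangle .$$

Hence

$$Nk_B\dot T_i=-\frac{2\pi\sigma_{\rm el}}{m^2h^6}\left\langle w\,a_ib_i\int u^2v^2\,du\,dv\,d^3P\,d^3r\,B\right\rangle.\tag{S1}$$

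We rescale the argument of $F$ so that the mean of $q$ is 3, and choose linear coordinates $\xi\in\mathbb R^6$ with $q=\xi^2$. Each component of $\xi$ then has variance $1/2$. The Jacobian in $d^3r\,d^3p=J\,d^6\xi$ satisfies

$$J=\left(\frac{mk_BT_0}{\pi}\right)^{3/2}\frac{N}{\bar n\sqrt{\det M}},\qquad N=\frac{J\pi^3\nu}{h^3}.$$

The momentum displacements $\mathbf a$ and $\mathbf b$ map to vectors of squared lengths $M_{aa}/2mk_BT_0$ and $M_{bb}/2mk_BT_0$. The cosine of the angle between them is $c$. After these lengths are absorbed into $u$ and $v$, the integral in Eq. (S1) becomes

$$-\frac{J\,(2mk_BT_0)^3\,\pi^3\nu^2}{(M_{aa}M_{bb})^{3/2}}\,K(c),\qquad K(c)\equiv-\frac{1}{\pi^3\nu^2}\int u^2v^2\,du\,dv\,d^6\xi\;B .$$

Here the four points are $\xi\pm(u\hat a+v\hat b)/2$ and $\xi\pm(v\hat b-u\hat a)/2$. By rotational invariance in $\mathbb R^6$, the last integral depends on $\hat a$ and $\hat b$ only through $c$. Inserting $J$ gives Eq. (3).

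The function $K$ is unchanged by a rescaling of $q$. It is odd, because $\hat a\to-\hat a$ exchanges the pairs $(1,2)$ and $(3,4)$. For the Fermi function in its original scale,

$$B=f_1f_2(1-f_3)(1-f_4)\,(1-e^{2uvc}),$$

which shows that $\eta^{(1)}=K'(0)>0$.

### Evaluation of the kernel

The quartic terms in $B$ cancel, leaving

$$B=f_1f_2-f_3f_4-f_1f_2(f_3+f_4)+f_3f_4(f_1+f_2).$$

*Quadratic terms.* The overlap $\int d^6\xi\,f_1f_2$ is a function $O(r)$ of $r=(u^2+v^2+2cuv)^{1/2}$. In polar coordinates for $(u,v)$, its integral with weight $u^2v^2$ is the product of $\int_0^\infty r^5O(r)\,dr$ and a function $g(c)$ that does not depend on $O$.

Since the unit sphere in $\mathbb R^6$ has area $\pi^3$, the first factor equals $(\pi^3\nu)^2/\pi^3=\pi^3\nu^2$. To find the second, we take $O=e^{-r^2}$:

$$g(c)=\iint_0^\infty u^2v^2e^{-u^2-v^2-2cuv}\,du\,dv=\frac18\frac{d^2}{dc^2}\frac{\arccos c}{\sqrt{1-c^2}} .$$

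The quadratic terms thus contribute $g(-c)-g(c)=K_{\rm cl}(c)$ to $K$. They are the only terms in a classical gas.

*Cubic terms.* Seen from point 3, the points 1 and 2 are displaced by $u\hat a$ and $-v\hat b$. The term $f_1f_2f_3$ therefore integrates to

$$\mathcal T(c)=\int d^6\xi\,F(\xi^2)\,\psi(\xi,\hat a)\,\psi(\xi,-\hat b),\qquad \psi(\xi,\hat a)=\int_0^\infty u^2F(|\xi+u\hat a|^2)\,du .$$

The term $f_1f_2f_4$ gives the same value, and each of the other two gives $\mathcal T(-c)$. Consequently,

$$K=K_{\rm cl}-\frac{2}{\pi^3\nu^2}\,[\mathcal T(-c)-\mathcal T(c)].\tag{S2}$$

Equation (4) follows from $\Psi(\xi,\hat a)=\psi(\xi,\hat a)-\psi(\xi,-\hat a)$ and the symmetry $\xi\to-\xi$.

*Zero temperature.* We take $F=\theta(1-q)$, so that $\nu=1/6$, and write $\xi_a=\xi\cdot\hat a$. For $q=\xi^2<1$,

$$\psi=\tfrac13\left(\sqrt{1-q+\xi_a^2}-\xi_a\right)^3 .$$

The square root cancels in the odd part, leaving

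$$\Psi=-2\left[(1-q)\,\xi_a+\tfrac43\xi_a^3\right].$$

On the sphere $\xi^2=q$, the averages of $\xi_a\xi_b$, $\xi_a\xi_b^3$ and $\xi_a^3\xi_b^3$ are $qc/6$, $q^2c/16$ and $q^3(9c+6c^3)/480$. The integral in Eq. (4) is then

$$2\pi^3\int_0^1q^2\left[\frac{q(1-q)^2c}{6}+\frac{q^2(1-q)c}{6}+\frac{q^3(3c+2c^3)}{90}\right]dq=2\pi^3\left(\frac{c}{72}+\frac{c^3}{270}\right).$$

Dividing by $\pi^3/36$ proves Eq. (6).

*Finite temperature.* For $Z<1$, the series $F=\sum_{l\ge1}(-1)^{l+1}Z^le^{-lq}$ converges absolutely. We insert $e^{-l_0q}$ for the factor $F(\xi^2)$ in $\mathcal T$, and $e^{-l_1q}$ and $e^{-l_2q}$ in the two factors $\psi$. With $\ell=l_0+l_1+l_2$, the Gaussian integral over $\xi$ is

$$\left(\frac{\pi}{\ell}\right)^3\exp\left\{-\frac{l_1(l_0+l_2)u^2+l_2(l_0+l_1)v^2+2l_1l_2\,uvc}{\ell}\right\}.$$

On rescaling $u$ and $v$, the powers of $\ell$ cancel. The contribution to $\mathcal T(-c)-\mathcal T(c)$ is

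$$\frac{\pi^3K_{\rm cl}(\kappa c)}{[l_1l_2(l_0+l_1)(l_0+l_2)]^{3/2}},\qquad \kappa^2=\frac{l_1l_2}{(l_0+l_1)(l_0+l_2)} .$$

For odd $j$, the $c^j$ term of $K_{\rm cl}$ is thus multiplied by

$$\pi^3\prod_{k=1,2}\frac{l_k^{(j-3)/2}}{(l_0+l_k)^{(j+3)/2}}=\pi^3\prod_{k=1,2}\int_0^\infty\frac{q^{(j+1)/2}}{[(j+1)/2]!}\;l_k^{(j-3)/2}e^{-l_kq}\,e^{-l_0q}\,dq .$$

Summing over $l_0,l_1,l_2$ and using Eq. (S2) gives Eq. (8) for $Z<1$.

Near any $Z>0$, the function $F$ and each of its derivatives are analytic in $Z$ and locally uniformly $O(e^{-q})$. It follows that $K$ is smooth for $|c|<1$ and that both sides of Eq. (8) are analytic in $Z$. The identity therefore holds for all $Z>0$, with Eq. (7) understood as a Taylor expansion. At $T=0$, Eq. (8) gives $\eta^{(1)}=0$ and $\eta^{(3)}=9/10$, in agreement with the independent calculation above.

*Ordering of the Pauli factors.* Let $F_1=\int_q^\infty F$. Then $W_1-W_3=(q^2F_1)'/2\nu$, and an integration by parts gives

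$$\eta^{(3)}-\eta^{(1)}=\frac1\nu\iint q^2F_1(q)\,[W_1(q')+W_3(q')]\,[-F'(q+q')]\,dq\,dq'>0 .$$

The bound $\eta^{(3)}<1$ follows directly from Eq. (8).

*Low temperatures.* We measure $q$ in units of the chemical potential $\mu$ and set $\delta=k_BT/\mu$. Then $\nu=(1+\pi^2\delta^2)/6$, up to exponentially small terms.

At $T=0$, the self-convolution of $qF_1$ is $(1-q)q^3/6+q^5/30$ for $q\le1$. Its integral over $[0,1]$ is $1/72$. Its derivative vanishes at $q=1$, so the Sommerfeld term of order $\delta^2$ is absent. The thermal rounding of $F_1(q)$ matters only for $q'=O(\delta)$ and contributes at order $\delta^4$. Thus

$$\eta^{(1)}=1-\frac{1}{36\nu^2}+o(\delta^2)\simeq2\pi^2(T/T_F)^2 .$$

### Angular averages

In the frame $(\mathbf a,\mathbf b,\mathbf a\times\mathbf b)$, we write $\hat{\mathbf y}=(\rho\cos\varphi,\rho\sin\varphi,\zeta)$ with $\rho^2+\zeta^2=1$. Let $\chi$ be the angle of rotation of the trap axes about $\hat{\mathbf y}$. The variables $\zeta$, $\varphi$ and $\chi$ are independent and uniformly distributed. For $M=1-s\hat{\mathbf y}\hat{\mathbf y}$,

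$$M_{aa}M_{bb}=1-s\rho^2+\tfrac14s^2\rho^4\sin^22\varphi,\qquad M_{ab}=-\tfrac12s\rho^2\sin2\varphi .\tag{S3}$$

For any vector $\mathbf n$, define $n_+=\mathbf n\cdot\mathbf a+i\,\mathbf n\cdot\mathbf b$. Then

$$y_+=\rho e^{i\varphi},\qquad z_+=e^{i\varphi}(\zeta\cos\chi+i\sin\chi),\qquad x_+=\pm e^{i\varphi}(-\zeta\sin\chi+i\cos\chi),$$

and $e_+=Cy_++Sz_+$. In these terms, $w=\tfrac{15}4({\rm Re}\,e_+^2)^2$ and $a_yb_y=\tfrac12{\rm Im}\,y_+^2$, with the same formula for the other axes.

Expressions (S3) depend only on $\rho$ and $\sin2\varphi$. We may therefore average over $\chi$ and drop terms odd in $\cos2\varphi$, which gives

$$w\,a_ib_i\;\to\;\tfrac{15}{8}\rho^2\sin2\varphi\,\left(U_i\cos^22\varphi+V_i\sin^22\varphi\right),\tag{S4}$$

with

$$\begin{aligned}
U_y&=C^4\rho^4+C^2S^2\rho^2(3\zeta^2-1)+\tfrac18S^4(3\zeta^4-2\zeta^2+3), & V_y&=2C^2S^2\rho^2+\tfrac12S^4\zeta^2,\\
U_x&=-\tfrac12C^4\rho^4+\tfrac14C^2S^2(3\zeta^4+1)-\tfrac1{16}S^4(1+\zeta^2)^2, & V_x&=\tfrac12C^2S^2(3\zeta^2-1)-\tfrac14S^4\zeta^2 .
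\end{aligned}$$

The $z$ component is minus the sum of the other two, since $\mathbf a\cdot\mathbf b=0$. Equations (3), (S3) and (S4) give the rate at any amplitude as an integral over $\zeta$ and $\varphi$.

For small $s$, we have $c=-s\,a_yb_y[1+O(s)]$. We thus need the averages $I_i^{(j)}=\langle w\,a_ib_i(a_yb_y)^j\rangle$ for $j=1,3$. Averaging over $\varphi$ yields

$$I_i^{(1)}=\tfrac{15}{128}\langle\rho^4(U_i+3V_i)\rangle,\qquad I_i^{(3)}=\tfrac{15}{1024}\langle\rho^8(U_i+5V_i)\rangle .$$

Using $\langle\rho^{2k}\zeta^{2l}\rangle=(2k)!!\,(2l-1)!!/(2k+2l+1)!!$, we find

$$\begin{aligned}
I_x^{(1)}&=-\frac{2C^4+3C^2S^2+S^4}{84}, & I_x^{(3)}&=-\frac{20C^4+74C^2S^2+9S^4}{8008},\\
I_y^{(1)}&=\frac{4C^4+24C^2S^2+3S^4}{84}, & I_y^{(3)}&=\frac{10C^4+100C^2S^2+7S^4}{2002},\\
I_z^{(1)}&=-\frac{2C^4+21C^2S^2+2S^4}{84}, & I_z^{(3)}&=-\frac{20C^4+326C^2S^2+19S^4}{8008}.
\end{aligned}$$

None of the $I_i^{(1)}$ vanishes for any $\beta$. Since

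$$K-\eta^{(1)}K_{\rm cl}=\tfrac83\left(\eta^{(3)}-\eta^{(1)}\right)c^3+O(c^5),$$

Eqs. (9) and (10) follow with $R_i=I_i^{(3)}/I_i^{(1)}$. At $T=0$, we also obtain

$$\dot T_i(0)=-\tfrac{48}{5}\gamma_0T_0\,s^3\left[I_i^{(3)}+O(s)\right].\tag{S5}$$

### Evolution over a finite time

Let $T=0$ and $0<|s|\le1/2$. The symbol $\lesssim$ denotes an inequality up to a numerical constant. The initial state is

$$f_0=\theta(\mu-E+sE_y),\qquad \mu=4k_BT_0,$$

where $E$ is the single-particle energy and $E_y$ is its $y$ part. Both $f_0$ and $\epsilon=(E-\mu)/|s|\mu$ are constant along trajectories. For this state, $\gamma_0=m\sigma_{\rm el}\mu^2/(3\pi^2\hbar^3\sqrt{1-s})$.

Define $\vartheta(\epsilon)=1$ for $\epsilon\le0$ and $\vartheta(\epsilon)=e^{-\epsilon}/(1+\epsilon)^2$ for $\epsilon>0$. We consider functions $0\le f\le1$ that satisfy

$$f\le A\,\vartheta(\epsilon),\qquad 1-f\le A\,\vartheta(-\epsilon).\tag{S6}$$

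The initial Fermi surface lies within $|\epsilon|\le2$, so $f_0$ satisfies these bounds with $A_0=9e^2$. We fix $A=2A_0$.

*Bounds on the rates.* For a function $\Phi$ of the energies alone, the standard reduction of the collision integral reads [15]

$$\int\frac{d^3p_2}{h^3}\frac{d\Omega}{4\pi}\frac{|\mathbf p_1-\mathbf p_2|}{m}\,\Phi=\frac{m}{\pi^2\hbar^3}\int dE_3\,dE_4\,\frac{\min_k|\mathbf p_k|}{|\mathbf p_1|}\,\Phi ,$$

with $E_2=E_3+E_4-E_1$. The ratio of momenta is at most 1, and $w\le15/4$. Hence Eq. (S6) implies

$$G\lesssim\gamma_0s^2\,(\vartheta*\vartheta*\vartheta)(\epsilon),\qquad L\lesssim\gamma_0s^2\,(\vartheta*\vartheta*\vartheta)(-\epsilon).$$

We bound the convolution separately on the two half-lines.

- For $\epsilon>0$, it is $\lesssim\vartheta(\epsilon)$. Indeed, $e^\epsilon\vartheta\lesssim(1+|\epsilon|)^{-2}$ on the whole line, and convolution preserves this decay.
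- For $\epsilon<0$, it is $\lesssim(1+|\epsilon|)^2$. Indeed, $\vartheta$ is the tail probability of a positive random variable $X$ with finite moments, so the convolution is the mean of $\tfrac12(X_1+X_2+X_3-\epsilon)^2$ over three independent copies.

Next, let $\|g\|=\sup e^{|\epsilon|/2}|g|$, and let $f$ and $f'$ both satisfy Eq. (S6). Replacing one factor at a time gives

$$|G[f]-G[f']|\lesssim\gamma_0s^2\,\|f-f'\|\,(e^{-|\cdot|/2}*\vartheta*\vartheta)(\epsilon).$$

For $\epsilon>0$, this convolution is $\lesssim e^{-\epsilon/2}$, because $e^{\epsilon/2}\vartheta$ is integrable. For $\epsilon<0$, it is $\lesssim(1+|\epsilon|)^2$ as before. The same bounds hold for $L$ with $\epsilon\to-\epsilon$. Therefore

$$\big\|\vartheta(-\epsilon)\,(G[f]-G[f'])\big\|+\big\|\vartheta(\epsilon)\,(L[f]-L[f'])\big\|\lesssim\gamma_0s^2\,\|f-f'\| .\tag{S7}$$

*Construction of the solution.* Starting from $f^{(0)}=f_0$, we solve successively

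$$\frac{df^{(n+1)}}{dt}=(1-f^{(n+1)})\,G[f^{(n)}]-f^{(n+1)}L[f^{(n)}],\qquad f^{(n+1)}|_{t=0}=f_0 .$$

Each iterate lies in $[0,1]$. On a trajectory with $\epsilon>0$,

$$f^{(n+1)}\le f_0+\int_0^tG\,dt'\le(A_0+{\rm const}\cdot\tilde t\,)\,\vartheta(\epsilon).$$

The mirror bound holds for $1-f^{(n+1)}$ when $\epsilon<0$. Thus Eq. (S6) is preserved up to some numerical time $\tilde t_*$.

The difference of successive iterates obeys a linear equation with nonnegative damping $G+L$ and a source bounded by Eq. (S7). After reducing $\tilde t_*$ if necessary, the iteration is a contraction. It converges to the unique solution of Eq. (1) that satisfies Eq. (S6).

*Change of the rate.* The bounds above give $(1-f)G+fL\lesssim\gamma_0s^2e^{-|\epsilon|}$, and hence $\|f-f_0\|\lesssim\tilde t$. Let $Q[f]$ denote the right-hand side of Eq. (1). Then

$$Q[f]-Q[f_0]=-(G[f]+L[f])(f-f_0)+(1-f_0)(G[f]-G[f_0])-f_0\,(L[f]-L[f_0]),$$

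so that

$$|Q[f]-Q[f_0]|\lesssim\gamma_0s^2\,\tilde t\,(1+|\epsilon|)^2e^{-|\epsilon|/2}.$$

We multiply by $p_i^2/2m\le E$ and integrate with the density of states, which is $\lesssim NE^2/\mu^3$. Since $dE=|s|\mu\,d\epsilon$, we obtain

$$|\dot T_i(t)-\dot T_i(0)|\lesssim\gamma_0T_0\,|s|^3\,\tilde t .$$

Integrating over time and using Eq. (S5) proves Eq. (11).
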